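\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{Tur\'an numbers of extensions of matchings and linear stars via averaging of links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extension $H^F$ of an $r$-uniform hypergraph $F$ arises by completing each uncovered pair of $F$ to an edge with $r-2$ new vertices of its own. Jiang, Peng and Wu proved that if $F$ is a $3$-uniform matching, a $3$-uniform linear star or a $4$-uniform linear star with $t\ge2$ edges, then for large $n$ the only largest $H^F$-free hypergraph on $n$ vertices is the balanced blowup of $K^3_{3t-1}$, $K^3_{2t}$ or $K^4_{3t}$, respectively. We give a short proof. The Lagrangian bound for matchings comes from averaging $t$ links, and the bound for $4$-uniform stars follows from it by one integration. There is no induction on $t$ and no classification of intersecting families. We also prove the passage to exact Tur\'an numbers, so that the only result quoted is the Motzkin--Straus theorem.
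\end{abstract}

\section{Notations and definitions}

An \emph{$r$-graph} $G$ is a family of $r$-subsets, called edges, of a finite set $V(G)$. We write $|G|$ for the number of edges, $[n]$ for $\{1,\dots,n\}$, and $K^r_m$ for the complete $r$-graph on $m$ vertices. The \emph{link} of a vertex $v$ is the $(r-1)$-graph $L(v)=\{e\setminus\{v\}:v\in e\in G\}$ on $V(G)\setminus\{v\}$. A pair of vertices is \emph{covered} if it lies in an edge, and $G$ \emph{covers pairs} if all its pairs do.

A \emph{blowup} of $G$ replaces the vertices by disjoint sets, and each edge by all $r$-sets having one element in each of the corresponding sets. Subgraphs of blowups of $K^r_m$ are called \emph{$m$-partite}. The $n$-vertex blowup of $K^r_m$ with parts as equal as possible is $T^r_m(n)$, and it has $t^r_m(n)$ edges. The \emph{Tur\'an number} $ex(n,F)$ is the largest size of an $n$-vertex $r$-graph that is \emph{$F$-free}, that is, has no subgraph isomorphic to $F$.

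\begin{defi}
For an $r$-graph $G$ with nonnegative vertex weights $\vec x=(x_v)$, put
\[
\lambda(G,\vec x)=\sum_{e\in G}\prod_{v\in e}x_v .
\]
The vector $\vec x$ is \emph{feasible} if its entries sum to $1$. The \emph{Lagrangian} $\lambda(G)$ is the maximum of $\lambda(G,\vec x)$ over feasible vectors, and a vector attaining it is \emph{optimum}. The \emph{Lagrangian density} $\pi_\lambda(F)$ is the supremum of $r!\lambda(G)$ over $F$-free $r$-graphs $G$.
\end{defi}

To form the \emph{extension} $H^F$, add to $F$ one edge through each uncovered pair, using $r-2$ new vertices every time. The \emph{matching} $M^r_t$ consists of $t$ disjoint $r$-sets. The \emph{linear star} $L^r_t$ is obtained by adding one common new vertex to the edges of $M^{r-1}_t$. Throughout, $t\ge2$ is fixed.

Hefetz and Keevash \cite{HK} found the Tur\'an number of the extension of $M^3_2$ for large $n$. Brandt, Irwin and Jiang \cite{BIJ} and Norin and Yepremyan \cite{NY} gave general methods for deriving such results from bounds on Lagrangians. Building on these, Jiang, Peng and Wu \cite{JPW} proved that $T^r_m(n)$ is the unique largest $H^F$-free $r$-graph on $n$ vertices whenever $n$ is large and
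\[
(F,r,m)\in\{(M^3_t,3,3t-1),\ (L^3_t,3,2t),\ (L^4_t,4,3t)\}.
\]
Most of their work goes into a \emph{gap}: apart from $K^r_m$, the $F$-free $r$-graphs that cover pairs have Lagrangian at most $\lambda(K^r_m)-c$, where $c>0$. For matchings they alternate compressions with passages to dense subgraphs, and then use induction on $t$. For stars they bound the link of a heaviest vertex. When $r=4$ this takes a classification of compressed intersecting $3$-graphs into five families and a second induction. Yan and Peng \cite{YP} later recovered the value of $\pi_\lambda(M^3_t)$ from a theorem on disjoint unions, whose statement does not include a gap. Liu, Mubayi and Reiher \cite{LMR} and Hou, Liu and Zhao \cite{HLZ} simplified and strengthened the stability step, while relying on \cite{JPW} for the gap.

This paper reproves the result of \cite{JPW} in full (Theorems \ref{main-matching} and \ref{main-star}), together with the gaps (Theorems \ref{gap-matching} and \ref{gap-star}). From \cite{JPW} we keep the use of compression and the reduction of stars to matchings with bounded weights. However, compression is used only to ensure that no edge lies coordinatewise above $\{t,2t,3t\}$. The new steps are Lemma \ref{penalty}, which averages the links of $1,\dots,t-1,3t$ and gets the gap from a small perturbation of the objective, and Lemma \ref{local}, which treats bounded weights by integration. Section \ref{sec-exact} is a compact version of known stability arguments. It replaces the theorems that \cite{JPW} quotes from \cite{BIJ}.

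\section{Preliminaries}

We collect the standard tools in the forms that we need.

\begin{fact}\label{complete}
Let $n\ge m\ge r\ge2$. The uniform vector is the only optimum vector of $K^r_m$. Hence $\lambda(K^r_m)=\binom mr/m^r$, and every proper subgraph of $K^r_m$ has a smaller Lagrangian. Also, $T^r_m(n)$ is the only largest $m$-partite $r$-graph on $n$ vertices.
\end{fact}

\begin{proof}
If $x_i+x_j$ and all other weights are fixed, then $\lambda(K^r_m,\vec x)$ has the form $Ax_ix_j+B$, with $A>0$ whenever the value is positive. So it increases when $x_i$ and $x_j$ are brought closer. Apply this to real and to integer weights.
\end{proof}

\begin{theo}[Motzkin and Straus \cite{MS}]\label{MS}
If the largest clique of a $2$-graph $G$ has $q$ vertices, then $\lambda(G)=\frac12(1-\frac1q)$.
\end{theo}

\begin{fact}\label{clique}
An $M^k_t$-free $k$-graph without isolated vertices that contains $K^k_{kt-1}$ is equal to $K^k_{kt-1}$.
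\end{fact}

\begin{proof}
An edge not inside the clique would miss at least $k(t-1)$ of its vertices, and these span $t-1$ disjoint edges.
\end{proof}

For $\varepsilon=0$, the next lemma is the usual optimality condition of Frankl and R\"odl \cite{FR}.

\begin{lemma}\label{optimal}
Let $G$ be an $r$-graph and $\varepsilon\ge0$. Let $z$ be a function of feasible vectors that changes by at most $\delta$ when weight $\delta$ is moved from one vertex to another. If $\vec x$ maximizes $\lambda(G,\vec x)+\varepsilon z(\vec x)$ and $x_i>0$, then
\[
r\lambda(G,\vec x)\le\lambda(L(i),\vec x)+\varepsilon .
\]
\end{lemma}

\begin{proof}
The partial derivative of $\lambda(G,\vec x)$ in $x_j$ is $d_j=\lambda(L(j),\vec x)$. Moving a small weight from $i$ to $j$ shows that $d_j\le d_i+\varepsilon$. Now use $r\lambda(G,\vec x)=\sum_jx_jd_j$.
\end{proof}

\begin{defi}
Let $S^k$ be the $k$-graph on $[n]$ whose edges are the sets $\{i_1<\dots<i_k\}$ with $i_j<jt$ for some $j$.
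\end{defi}

The following consequence of compression is classical; see Frankl \cite{Frankl}.

\begin{lemma}\label{shift}
Let $G$ be an $M^k_t$-free $k$-graph on $[n]$ and let $x_1\ge\dots\ge x_n\ge0$. There is an $M^k_t$-free $G'\subseteq S^k$ with $\lambda(G',\vec x)\ge\lambda(G,\vec x)$.
\end{lemma}

\begin{proof}
Among the $M^k_t$-free $k$-graphs $G'$ on $[n]$ with $\lambda(G',\vec x)\ge\lambda(G,\vec x)$, take one minimizing $\sum_{e\in G'}\sum_{i\in e}i$. Given $i<j$, replace $j$ by $i$ in every edge that contains $j$ but not $i$, unless the resulting set is already an edge. This does not lower $\lambda(G',\vec x)$. It creates no $t$-matching, because interchanging $i$ and $j$ in a $t$-matching that uses a new edge gives a $t$-matching of $G'$. By minimality, the operation changes nothing.

Thus $G'$ is closed under replacing a vertex of an edge by a smaller vertex outside that edge. An edge outside $S^k$ would therefore force the $t$ disjoint edges $\{i,t+i,\dots,(k-1)t+i\}$, $i\in[t]$.
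\end{proof}

\begin{lemma}\label{link}
{\rm (a)} In $S^3$, the link of every vertex $v\ge3t$ is contained in $S^2$.

\noindent{\rm (b)} If the entries of $\vec x$ lie in $[0,a]$ and have sum $w$, then $\lambda(S^2,\vec x)\le(t-1)aw$.
\end{lemma}

\begin{proof}
For (a), a triple $\{i,j,v\}$ with $i\ge t$, $j\ge2t$ and $v\ge3t$ is not in $S^3$. For (b), the edges inside $[2t-1]$ contribute at most $\frac12\sum_{j<2t}x_j(2t-2)a$. Every other edge joins some $j\ge2t$ to $[t-1]$, so these edges contribute at most $\sum_{j\ge2t}x_j(t-1)a$.
\end{proof}

\section{Lagrangians of $M^3_t$-free $3$-graphs and related Tur\'an numbers}

\subsection{Lagrangian density of $M^3_t$}

In this subsection $m=3t-1$, so that
\begin{equation}\label{target}
6\lambda(K^3_m)=\frac{3(t-1)(m-1)}{m^2}=\frac{t-1}{t}\Bigl(1-\frac1{m^2}\Bigr).
\end{equation}
Let $z(\vec x)$ be the sum of all but the $m$ largest entries of $\vec x$. This function satisfies the hypothesis of Lemma \ref{optimal}. Adding the optimality conditions at several vertices is a familiar device (see \cite{YP}, for example). The point below is the choice of the vertices.

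\begin{lemma}\label{penalty}
There is $\varepsilon=\varepsilon(t)>0$ such that every $M^3_t$-free $3$-graph $G$ and every feasible $\vec x$ satisfy
\[
\lambda(G,\vec x)+\varepsilon z(\vec x)\le\lambda(K^3_m).
\]
\end{lemma}

\begin{proof}
Put
\[
\beta=\max_{0\le a\le1}\ \min\Bigl\{2(t-1)a,\ \frac{t-1}{t}(1-a^2)\Bigr\}.
\]
By \eqref{target} and $m\ge5$, the first expression is less than $6\lambda(K^3_m)$ when $a\le1/m$, and the second is less when $a>1/m$. So we can define $\varepsilon>0$ by $\beta+8\varepsilon=6\lambda(K^3_m)$.

Fix $n$, and choose an $M^3_t$-free $G$ on $[n]$ and a feasible $\vec x$ that together maximize $\lambda(G,\vec x)+\varepsilon z(\vec x)$. By relabelling and Lemma \ref{shift}, we may assume that $a=x_1\ge\dots\ge x_n$ and $G\subseteq S^3$. If $z(\vec x)=0$, all the weight lies on at most $m$ vertices and we are done. Otherwise the $t$ vertices of $T=[t-1]\cup\{3t\}$ have positive weight. Write $d_i=\lambda(L(i),\vec x)$. Lemma \ref{link} gives
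\begin{equation}\label{one}
2d_{3t}\le2(t-1)a .
\end{equation}

Let $B=\{t,\dots,2t-1\}$. A pair not contained in $B$ belongs to at most $t-1$ of the links $L(i)$, $i\in T$. Indeed, if it contains some $i\in[t-1]$ then it is not in $L(i)$, and otherwise it is not in $S^2\supseteq L(3t)$. Using $2x_ix_j\le x_i^2+x_j^2$ inside $B$, and then $1\notin B$, we get
\begin{align}
2\sum_{i\in T}d_i&\le(t-1)\sum_{i<j}2x_ix_j+\sum_{\{i,j\}\subseteq B}2x_ix_j\notag\\
&\le(t-1)\Bigl(1-\sum_ix_i^2\Bigr)+(t-1)\sum_{i\in B}x_i^2\le(t-1)(1-a^2).\label{average}
\end{align}
By Lemma \ref{optimal}, $6\lambda(G,\vec x)\le2d_i+2\varepsilon$ for each $i\in T$. So \eqref{one} and \eqref{average} give $6\lambda(G,\vec x)\le\beta+2\varepsilon$. Since $6\varepsilon z(\vec x)\le6\varepsilon$, the lemma follows.
\end{proof}

\begin{theo}\label{gap-matching}
There is $c_1=c_1(t)>0$ such that $\lambda(G)\le\lambda(K^3_{3t-1})-c_1$ for every $M^3_t$-free $3$-graph $G\ne K^3_{3t-1}$ without isolated vertices.
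\end{theo}

\begin{proof}
Let $\lambda^-<\lambda(K^3_m)$ be the Lagrangian of $K^3_m$ minus an edge, and let $\vec x$ be optimum for $G$. By Fact \ref{clique}, $G$ contains no $K^3_m$, so the edges among the $m$ heaviest vertices contribute at most $\lambda^-$. The remaining edges contribute at most $z(\vec x)$. Thus $z(\vec x)\ge\lambda(G)-\lambda^-$, and Lemma \ref{penalty} yields
\[
\lambda(G)\le\frac{\lambda(K^3_m)+\varepsilon\lambda^-}{1+\varepsilon}<\lambda(K^3_m).\qedhere
\]
\end{proof}

As $K^3_{3t-1}$ is $M^3_t$-free, we obtain the Lagrangian density.

\begin{coro}
$\pi_\lambda(M^3_t)=3!\,\lambda(K^3_{3t-1})$.
\end{coro}

\subsection{Tur\'an number of the extension of $M^3_t$}\label{sec-exact}

\begin{theo}[\cite{JPW}]\label{main-matching}
For $t\ge2$ and large $n$ we have $ex(n,H^{M^3_t})=t^3_{3t-1}(n)$, and $T^3_{3t-1}(n)$ is the only extremal $3$-graph.
\end{theo}

We deduce this from a general statement, which will serve for stars as well. It is implicit in \cite{BIJ}; see also \cite{NY,JPW}.

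\begin{theo}\label{transfer}
Let $m\ge r\ge3$, and let $F$ be an $r$-graph on $m+1$ vertices with a vertex of degree $1$. Suppose that, for some $c>0$, every $F$-free $r$-graph that covers pairs and has more than $m$ vertices has Lagrangian at most $\lambda(K^r_m)-c$. Then, for large $n$, the only largest $H^F$-free $r$-graph on $n$ vertices is $T^r_m(n)$.
\end{theo}

The proof applies Zykov's symmetrization \cite{Z} and carries an $m$-partition back through its steps. This is the vertex-extension method of \cite{LMR}. The preliminary deletion of edges comes from \cite{BIJ}, and the idea of undoing deletions one vertex at a time appears in \cite{HLZ}.

Fix $F$ as in Theorem \ref{transfer}. All asymptotic notation refers to $n\to\infty$, with constants and rates depending only on $F$. Put
\[
h=|V(H^F)|,\qquad\lambda_0=\lambda(K^r_m),\qquad d=r\lambda_0=\binom{m-1}{r-1}\Big/m^{r-1}.
\]
In an $n$-vertex $r$-graph, call a vertex \emph{rich} if its degree is at least $(d-n^{-1/3})n^{r-1}$, and a pair \emph{thick} if it lies in more than $hn^{r-3}$ edges. A thick pair lies in an edge avoiding any $h$ given other vertices. Choosing edges greedily, we get the following.

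\begin{fact}\label{greedy}
A copy of $F$ extends to a copy of $H^F$ if all pairs of its vertices are thick, except possibly one pair that lies in an edge containing no other vertex of the copy.
\end{fact}

\begin{lemma}\label{chain}
For every $H^F$-free $r$-graph $G$ on $[n]$ there are $H^F$-free $r$-graphs $G=G_0,\dots,G_\ell$ on $[n]$, each with at least $|G|-hn^{r-1}$ edges, such that consecutive ones differ only in edges through one vertex, and $G_\ell$ is a blowup of an $F$-free $r$-graph that covers pairs.
\end{lemma}

\begin{proof}
While some covered pair is not thick, delete all edges through it. Each pair is treated at most once, so at most $hn^{r-1}$ edges are lost. By Fact \ref{greedy}, the resulting $r$-graph has the following property, which implies that it is $H^F$-free:
\begin{itemize}
\item[$(*)$] no set of vertices all of whose pairs are covered contains a copy of $F$.
\end{itemize}

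Call two vertices \emph{twins} if their links have the same edges. Twins form an uncovered pair. Suppose that some uncovered pair $u,v$ are not twins. Name them so that $v$ has the larger degree or, if the degrees agree, at least as many twins as $u$. Replace the link of $u$ by that of $v$. This preserves $(*)$, since $u,v$ remain uncovered and substituting $v$ for $u$ sends edges to old edges. If the degrees differed, the number of edges grows. Otherwise it is unchanged and the number of twin pairs grows, because twin pairs avoiding $u$ survive and $u$ becomes a twin of $v$ and of all twins of $v$.

So the process stops, and then every uncovered pair is a pair of twins. The final $r$-graph is a blowup of the subgraph induced by one vertex from each class of twins. This subgraph covers pairs, and it is $F$-free by $(*)$.
\end{proof}

An $n$-vertex blowup of an $r$-graph $J$ has at most $\lambda(J)n^r$ edges. Hence Lemma \ref{chain} and the hypothesis on $F$ give, for all $n$,
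\begin{equation}\label{rough}
ex(n,H^F)\le\lambda_0n^r+hn^{r-1}.
\end{equation}

\begin{lemma}\label{extend}
Let $n$ be large and let $G$ be an $H^F$-free $r$-graph on $[n]$. If some set $U$ of at least $n-3\sqrt n$ rich vertices induces an $m$-partite $r$-graph, then so does the set of all rich vertices.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_m$ be the parts of $U$. A subset of $U$ is \emph{crossing} if it meets each part at most once, and a \emph{transversal} is a crossing $m$-set. For a rich vertex $v$, let $N(v)$ be the set of $u\in U\setminus\{v\}$ for which $\{u,v\}$ is thick, and let $L'(v)$ consist of the members of $L(v)$ inside $N(v)$. At most $3n^{r-3/2}+hn^{r-2}$ members of $L(v)$ are left out, so
\begin{equation}\label{degree}
|L'(v)|\ge(d-o(1))n^{r-1}.
\end{equation}
Summing over $v\in U$ shows that $U$ spans at least $(\lambda_0-o(1))n^r$ edges. By Fact \ref{complete} and compactness, $|V_i|=n/m+o(n)$ for all $i$, and so only $o(n^r)$ crossing $r$-sets are non-edges. A crossing pair that is not thick lies in $\Omega(n^{r-2})$ of these, so there are $o(n^2)$ such pairs. Call an $m$-set \emph{good} if all its $r$-subsets are edges and all its pairs are thick. Then all but $o(n^m)$ transversals are good.

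Say that a rich vertex $v$ has \emph{type $i$} if $(Q\setminus V_i)\cup\{v\}$ is a good $m$-set for more than two thirds of the transversals $Q$. We make three observations, of which the last two prove the lemma.

\smallskip
(a) \emph{If all but $o(n^{r-1})$ members of $L'(v)$ are crossing and avoid $V_i$, then $v$ has type $i$.} There are $(d+o(1))n^{r-1}$ crossing $(r-1)$-sets avoiding $V_i$, so by \eqref{degree} almost all of them lie in $L'(v)$. Thus almost every transversal $Q$ is good and has all $(r-1)$-subsets of $Q\setminus V_i$ in $L'(v)$, as required. In particular, every vertex of $V_i$ has type $i$.

\smallskip
(b) \emph{No edge $e$ contains two vertices $u,v$ of the same type $i$.} Otherwise there is a transversal $Q$ disjoint from $e$ for which both $(Q\setminus V_i)\cup\{u\}$ and $(Q\setminus V_i)\cup\{v\}$ are good. As $m\ge r$, a vertex of degree $1$ in $F$ lies in an uncovered pair. Place $F$ on $(Q\setminus V_i)\cup\{u,v\}$ with this pair at $u,v$. Fact \ref{greedy} then gives a copy of $H^F$.

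\smallskip
(c) \emph{Every rich vertex $v$ has a type.} By (a) and (b), no edge meets a part twice, so all members of $L'(v)$ are crossing. Choose $i$ minimizing $\mu=|N(v)\cap V_i|$. Each $f\in L'(v)$ extends to at least $\mu^{m-r+1}$ transversals $Q\subseteq N(v)$. None of these is good. Otherwise we could place $F$ on $Q\cup\{v\}$, with $f\cup\{v\}$ as its only edge through $v$, and apply Fact \ref{greedy}. Each transversal arises at most $2^m$ times, so $|L'(v)|\mu^{m-r+1}=o(n^m)$. By \eqref{degree}, $\mu=o(n)$. Hence only $o(n^{r-1})$ members of $L'(v)$ meet $V_i$, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
The $r$-graph $T^r_m(n)$ is $H^F$-free, since $H^F$ has $m+1$ vertices all of whose pairs are covered. Let $G$ be an $H^F$-free $r$-graph on $[n]$ with $|G|\ge t^r_m(n)$, and take $G_0,\dots,G_\ell$ from Lemma \ref{chain}. Each of them has at least $\lambda_0n^r-O(n^{r-1})$ edges. By the hypothesis on $F$, it follows that $G_\ell$ is $m$-partite.

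Let $R_i$ be the set of rich vertices of $G_i$. We claim that $|R_i|\ge n-\sqrt n$. If not, delete $p=\lceil\sqrt n\rceil$ vertices that are not rich. At least
\[
\lambda_0n^r-pdn^{r-1}+pn^{r-4/3}-O(n^{r-1})
\]
edges remain, whereas \eqref{rough} allows only $\lambda_0n^r-pdn^{r-1}+O(n^{r-1})$ edges on $n-p$ vertices. This is a contradiction, as $pn^{r-4/3}\ge n^{r-5/6}$.

Suppose that $R_{i+1}$ induces an $m$-partite subgraph of $G_{i+1}$, and that $G_i$ and $G_{i+1}$ differ only at the vertex $u$. Lemma \ref{extend}, with $U=(R_i\cap R_{i+1})\setminus\{u\}$, shows that $R_i$ induces an $m$-partite subgraph of $G_i$. Going back from $G_\ell$, we find that $R_0$ induces an $m$-partite subgraph of $G$. With $q=n-|R_0|\le\sqrt n$, this gives
\[
t^r_m(n)\le|G|\le t^r_m(n-q)+q(d-n^{-1/3})n^{r-1}.
\]
On the other hand, $t^r_m(j)-t^r_m(j-1)=dj^{r-1}+O(j^{r-2})$, and therefore
\[
t^r_m(n)\ge t^r_m(n-q)+q\bigl(d-O(n^{-1/2})\bigr)n^{r-1}.
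\]
Hence $q=0$. So $G$ is $m$-partite, and $G=T^r_m(n)$ by Fact \ref{complete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-matching}]
By Theorem \ref{gap-matching}, we may apply Theorem \ref{transfer} with $F=M^3_t$ and $m=3t-1$.
\end{proof}

\section{Bounded weights, Lagrangians of $L^r_t$-free $r$-graphs and related Tur\'an numbers}

Every link of an $L^r_t$-free $r$-graph is $M^{r-1}_t$-free. In the link of a heaviest vertex, no weight exceeds the weight of that vertex. Following \cite{JPW}, we therefore first consider matchings under a bound on the weights.

\subsection{$M^k_t$-free $k$-graphs with bounded weights}

\begin{lemma}\label{local}
Let $G$ be an $M^k_t$-free $k$-graph whose weights $\vec x$ lie in $[0,a]$ and have sum $w\ge(kt-1)a$. Then
\[
\lambda(G,\vec x)\le
\begin{cases}
(t-1)aw&\text{if }k=2,\\[2pt]
\frac12(t-1)a\bigl(w^2-(3t-1)a^2\bigr)&\text{if }k=3.
\end{cases}
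\]
\end{lemma}

\begin{proof}
By relabelling and Lemma \ref{shift}, we may assume that $G\subseteq S^k$. The case $k=2$ is then Lemma \ref{link}(b).

Let $k=3$ and $m=3t-1$. The first $m$ vertices have total weight at most $ma$. So we can lower the weights of the vertices $v\ge3t$ continuously, one after another, until the total is exactly $ma$. At that point $\lambda(G,\cdot)$ is at most $\lambda(K^3_m)(ma)^3=\binom m3a^3$, by Lemma \ref{penalty}. While $x_v$ is being lowered and the total is $y$, the rate of decrease is $\lambda(L(v),\cdot)\le(t-1)ay$, by Lemma \ref{link}. Since $\binom m3=\frac12(t-1)(m^2-m)$, we conclude that
\[
\lambda(G,\vec x)\le\binom m3a^3+\int_{ma}^{w}(t-1)ay\,dy=\frac{(t-1)a}{2}(w^2-ma^2).\qedhere
\]
\end{proof}

\subsection{Lagrangian densities of $L^3_t$ and $L^4_t$ and Tur\'an numbers of their extensions}

\begin{theo}\label{gap-star}
Let $r\in\{3,4\}$ and $m=(r-1)t$. There is $c_2=c_2(r,t)>0$ such that $\lambda(G)\le\lambda(K^r_m)-c_2$ for every $L^r_t$-free $r$-graph $G\ne K^r_m$ that covers pairs.
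\end{theo}

\begin{proof}
By Fact \ref{complete}, we may assume that $G$ has more than $m$ vertices. Put $k=r-1$ and
\[
d=r\lambda(K^r_m)=\binom{m-1}{k}\Big/m^k=\Bigl(1-\frac1m\Bigr)^k\lambda(K^k_{m-1}).
\]
Let $\vec x$ be optimum for $G$, and let $v$ be a vertex of largest weight, say $a$. Lemma \ref{optimal} gives $r\lambda(G)\le\lambda(L(v),\vec x)$. We bound the right side away from $d$.

The link $L(v)$ is $M^k_t$-free and has at least $m=kt$ vertices, none of them isolated. By Fact \ref{clique} it contains no $K^k_{m-1}$. So Theorem \ref{MS} (for $k=2$) or Theorem \ref{gap-matching} (for $k=3$) gives $\lambda(L(v))\le\gamma$, where $\gamma<\lambda(K^k_{m-1})$ depends only on $r$ and $t$. Fix $a_0=a_0(r,t)\in(0,1/m)$ with $(1-a_0)^k\gamma<d$.

\medskip
\noindent\textbf{Case 1.} $a\ge a_0$. The link has total weight $1-a$, so $\lambda(L(v),\vec x)\le(1-a_0)^k\gamma<d$.

\medskip
\noindent\textbf{Case 2.} $a<a_0$. Now $1-a\ge(m-1)a$, and Lemma \ref{local} gives $\lambda(L(v),\vec x)\le g_k(a)$, where
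\[
g_2(a)=(t-1)a(1-a),\qquad g_3(a)=\frac{t-1}{2}\,a\bigl((1-a)^2-(m-1)a^2\bigr).
\]
Substitution shows that $g_k(1/m)=d$. Moreover, $g_k$ is strictly increasing on $[0,1/m]$. This is clear for $k=2$. For $k=3$ and $0\le a<1/m$ we have
\[
\frac{2g_3'(a)}{t-1}=1-4a-3(m-2)a^2>\frac{(m-1)(m-6)}{m^2}\ge0,
\]
since $m=3t\ge6$. Hence $\lambda(L(v),\vec x)\le g_k(a_0)<d$.

\medskip
In both cases the bound depends only on $r$ and $t$, as required.
\end{proof}

\begin{coro}
$\pi_\lambda(L^3_t)=3!\,\lambda(K^3_{2t})$ and $\pi_\lambda(L^4_t)=4!\,\lambda(K^4_{3t})$.
\end{coro}

\begin{proof}
The two cliques have too few vertices to contain the respective stars. For the upper bounds, take an optimum vector of an $L^r_t$-free $r$-graph with minimal support. The subgraph induced by the support covers pairs, because $\lambda$ changes linearly as weight is moved within an uncovered pair. Apply Theorem \ref{gap-star} to this subgraph.
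\end{proof}

The star $L^r_t$ has $(r-1)t+1$ vertices, and all but one of them have degree $1$. So Theorems \ref{gap-star} and \ref{transfer} give the remaining two cases.

\begin{theo}[\cite{JPW}]\label{main-star}
For $t\ge2$ and large $n$ we have $ex(n,H^{L^3_t})=t^3_{2t}(n)$ and $ex(n,H^{L^4_t})=t^4_{3t}(n)$. The only extremal hypergraphs are $T^3_{2t}(n)$ and $T^4_{3t}(n)$, respectively.\qed
\end{theo}

\section{Concluding remarks}

Compression can create a clique, which is why the proof of the gap in \cite{JPW} has to control the compressions it performs. The term $\varepsilon z(\vec x)$ in Lemma \ref{penalty} removes this difficulty, since it depends only on the weights and compression does not alter them. It also gives a linear stability estimate: if $G$ is $M^3_t$-free and a feasible $\vec x$ has $\lambda(G,\vec x)\ge\lambda(K^3_{3t-1})-\delta$, then all but $\delta/\varepsilon$ of the weight lies on $3t-1$ vertices.

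Lemma \ref{penalty} has no analogue valid for all $t$ in higher uniformity. Bene Watts, Norin and Yepremyan \cite{BNY} showed that for $r\ge4$ the Lagrangian density of $M^r_2$ is given by the families of all $r$-sets through one vertex, rather than by $K^r_{2r-1}$.

\end{document}
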